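\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Minimal log discrepancies of determinantal pairs\\on Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a combinatorial formula, valid at every point and in every characteristic, for the minimal log discrepancy of an arbitrary Schubert variety whose boundary consists of a Borel-stable divisor and a real combination of determinantal subschemes pulled back from a cominuscule Grassmannian. For rank conditions on a cominuscule Schubert variety the formula is in closed form. This extends Mallory's computation for square matrices. We also show that if rank conditions on all members of a flag are allowed, then log canonicity depends on the characteristic.
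\end{abstract}

\section{Introduction}

Let $X$ be a normal variety over an algebraically closed field $K$, let $\Delta$ be an $\R$-divisor with $K_X+\Delta$ $\R$-Cartier, and let $Y=\sum\alpha_iY_i$ be a real combination of proper closed subschemes. The minimal log discrepancy $\mld(x;X,\Delta,Y)$ is the invariant through which Shokurov \cite{Sho} proposed to prove termination of flips. His approach requires it to be lower-semicontinuous in $x$ for effective boundaries, as conjectured by Ambro \cite{Amb}. In characteristic zero this has been established:
\begin{itemize}
\item on smooth and lci varieties \cite{EMY,EM};
\item on varieties with a crepant resolution by a Deligne--Mumford stack \cite{Nak};
\item in general, in a recent preprint of Landi \cite{Lan}.
\end{itemize}
These results do not give the values of the invariant. Mallory \cite{Mal} found the values for the pairs $\bigl(D^k,\sum\alpha_iD^{k-i}\bigr)$, where $D^k$ is the variety of square matrices of rank at most $k$ in characteristic zero.

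The variety $D^k$ is open in one particular Schubert variety. We solve the same problem on all Schubert varieties, in any characteristic. Let $G$ be a simple adjoint group, $B$ a Borel subgroup, and $B\subset Q\subset P$ parabolic subgroups. Assume that $P$ is cominuscule, with minuscule coweight $\eta$; we also allow $P=G$ and $\eta=0$. Let $\pi\colon G/Q\to G/P$ be the projection. The basic example is the map sending a flag of subspaces to one of its members.

Let $X=X_w\subset G/Q$ be a Schubert variety, with Schubert cells $C_u$ for $u\leq w$. The $B$-stable divisors $\Delta$ with $K_X+\Delta$ $\R$-Cartier are given by real characters $\lambda$ of $Q$, where $\lambda$ is the class of $-(K_X+\Delta)$. With $\rho$ the half-sum of the positive roots, put
\[
\chi=\rho-w\rho+w\lambda,\qquad h(u)=\dim\pi(X)-\langle\chi,u\eta-w\eta\rangle .
\]
Each torus-fixed point $\pi(u)$ of $G/P$ is the origin of a standard chart $O_u$, which is a vector space. We call a $B$-stable ideal sheaf $\fa$ on $G/P$ \emph{uniform} if on each $O_u$ it is generated by forms of a single degree $e_u(\fa)$. We call a subscheme of $X$ \emph{determinantal} if its ideal is the pullback of a finite sum of uniform ideals. For instance, the minors expressing a Schubert rank condition generate a uniform ideal, and every Schubert subvariety of an ordinary Grassmannian is determinantal.

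Our formula involves two more quantities, $d(u,u')$ and $M_0(u)$. They are read off from subwords of two reduced words (Definition~\ref{dM}), and do not depend on $K$ or $Y$.

\begin{thm}\label{main}
Let $Y=\sum\alpha_iY_i$ with $\alpha_i\in\R$, where $Y_i$ is defined by a sum $\sum_l\fa_{il}$ of uniform ideals, none vanishing on all of $\pi(X)$. For every closed point $x\in C_v$,
\[
\mld(x;X,\Delta,Y)=\inf\Biggl\{\sum_{j<r}\bigl(h(u_j)-d(u_j,u_{j+1})\bigr)+M_0(u_r)-\sum_i\alpha_i\min_l\sum_{j<r}e_{u_j}(\fa_{il})\Biggr\}.
\]
The infimum is over the chains $v=u_0\leq\dots\leq u_r\leq w$, with $r\geq0$, in which all $d(u_j,u_{j+1})$ are finite and $u_r$ is the first term with $\pi(u_r)=\pi(w)$. At a nonclosed point $x\in C_v$, one subtracts $\dim\overline{\{x\}}$ from the right side.
\end{thm}

The theorem covers any Schubert variety in a Grassmannian with any real combination of its Schubert subvarieties. It also covers any matrix Schubert variety with the loci on which the matrix drops rank. When $Q=P$ the infimum can often be evaluated outright.

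\begin{cor}\label{closed}
Suppose that $Q=P$ and that each $Y_i$ is defined by one uniform ideal $\fa_i$. Put $h_Y(u)=h(u)-\sum\alpha_ie_u(\fa_i)$. Then $(X,\Delta,Y)$ is log canonical at a closed point $x\in C_v$ if and only if $h_Y(u)\geq\dim C_u$ for all $v\leq u\leq w$, and then
\[
\mld(x;X,\Delta,Y)=h_Y(v).
\]
\end{cor}

Here is what this says for the three classical families. For $k\geq1$ define $D^k$ and $b_j$ by the table
\[
\begin{array}{l|l}
D^k & b_j\\ \hline
n\times m\text{ matrices of rank}\leq k,\quad k<m\leq n & j(m-k+j)\\
\text{symmetric }m\times m\text{ matrices of rank}\leq k,\quad k<m & j(m-k+j)/2\\
\text{alternating }m\times m\text{ matrices of rank}\leq 2k,\quad 2k\leq m-2 & j(m-2k+2j)
\end{array}
\]
In the first row with $m<n$ the variety is not $\mathbb Q$-Gorenstein, and we use the discrepancies of de Fernex and Hacon \cite{dFH}.

\begin{cor}\label{classical}
Let $Y=\sum_{i=1}^k\alpha_iD^{k-i}$ and $\mu_j=b_j-\sum_{i=1}^j(j-i+1)\alpha_i$.
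\begin{enumerate}
\item The pair $(D^k,Y)$ is log canonical at a closed point $x\in D^q\smallsetminus D^{q-1}$ if and only if $\mu_1,\dots,\mu_{k-q}\geq0$, and then $\mld(x;D^k,Y)=\dim D^q+\mu_{k-q}$.
\item For $j\geq1$, it is log canonical along $D^{k-j}$ if and only if $\mu_1,\dots,\mu_k\geq0$, and then $\mld(D^{k-j};D^k,Y)=\min(\mu_j,\dots,\mu_k)$.
\end{enumerate}
\end{cor}

\begin{rem}
For square matrices, the criterion for log canonicity in the arXiv version of \cite[Theorem~1.3]{Mal} reads $0\leq\mu_1\leq\dots\leq\mu_{k-q}$, and in that range our values agree with his. This condition is sufficient but not necessary, because the exponents in a Smith normal form cannot be increased independently of each other. For example, if $m=n=3$, $k=2$ and $\alpha_1=0$, the pair is log canonical for $\alpha_2\leq6$, and not only for $\alpha_2\leq4$.
\end{rem}

We also obtain semicontinuity with no assumption on the characteristic.

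\begin{cor}[semicontinuity]\label{lsc}
In Theorem~\ref{main}, suppose that $Q=P$, $\Delta\geq0$ and all $\alpha_i\geq0$. Then $x\mapsto\mld(x;X,\Delta,Y)$ is lower-semicontinuous on the closed points of $X$.
\end{cor}

On a variety of flags, Theorem~\ref{main} allows arbitrary rank conditions on one member of the flag. One would like a field-independent formula allowing rank conditions on all members at once. There is none.

\begin{thm}\label{wild}
For every prime $p$ there are a smooth Schubert variety $X$ in a partial flag variety of type~A, and an integer combination $Y$ of subschemes of $X$ each defined by one Schubert rank condition, such that $(X,Y)$ is log canonical over $K$ if and only if $\operatorname{char}K\neq p$.
\end{thm}

The boundary in Theorem~\ref{wild} has coefficients of both signs, as is allowed in Theorem~\ref{main} and in \cite{Mal}. We do not know whether there is an effective example.

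Arcs on determinantal varieties were classified by Docampo \cite{Doc}, on whose work \cite{Mal} builds. Docampo and Nigro \cite{DN} stratified the arc space of the complex Grassmannian by plane partitions, and computed log canonical thresholds of Schubert varieties in that smooth ambient space. For a Grassmannian, our chains are the level sets of their plane partitions. Discrepancies of Pfaffian varieties were computed from resolutions in \cite{BL,Han}, and discrepancies on Bott--Samelson resolutions in \cite{AS}. The case $Y=0$ of our problem follows readily from the latter (Proposition~\ref{BS}). The difficulty is that these resolutions need not principalize determinantal ideals.

The proof has two ingredients:
\begin{itemize}
\item A rescaling operation that moves the center of an arc towards the open cell. It is modeled on the folding of galleries in an affine building, as in \cite{GL}.
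\item A computation of the effect of this operation on log discrepancies, using lattices of tangent vectors. This replaces the computation of the Nash ideal in \cite{Mal}.
\end{itemize}

Section~\ref{arcs} expresses log discrepancies through tangent lattices. Section~\ref{schubert} collects what we need about Schubert varieties, and Section~\ref{rescale} studies the rescaling. Theorem~\ref{main} and its corollaries are proved in Section~\ref{compute}, and Theorem~\ref{wild} in Section~\ref{char}.

\section{Arcs and discrepancies}\label{arcs}

Let $(X,\Delta,Y)$ be as in the first sentence of the paper, with $\dim X=n$. Points need not be closed, and $\dim x$ means $\dim\overline{\{x\}}$. Fix a rational $n$-form $\Omega\neq0$ and put $D=-\divi\Omega-\Delta$, an $\R$-Cartier divisor. The log discrepancy of a prime divisor $E$ over $X$ is
\[
a_E=1+\ord_E\Omega+\ord_ED-\ord_EY .
\]

\begin{dfn}
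We let $\mld(x;X,\Delta,Y)$ be the infimum of $q\,a_E$ over the integers $q\geq1$ and the divisors $E$ with center $x$. At the generic point of $X$ it is $0$. The triple is \emph{log canonical at $x$} if this number is not $-\infty$. The minimal log discrepancy along a closed set is the infimum over all its points.
\end{dfn}

The factor $q$ only builds in the usual convention that a negative minimal log discrepancy is $-\infty$.

Fix a smooth dense open set $X^\circ$ that misses $\divi\Omega$, $\Delta$ and $Y$. By an \emph{arc} we mean a morphism $\gamma\colon\Spec R\to X$ sending the generic point into $X^\circ$, where $R$ is a discrete valuation ring essentially of finite type over $K$. Its \emph{center} is the image of the closed point. We write $t$ for a uniformizer of $R$ and $F$ for its fraction field.

Let $\mathcal D_R$ be the module of $K$-derivations of $R$ that preserve $(t)$. Each $\partial\in\mathcal D_R$ gives a vector $\partial\gamma=\partial\circ\gamma^*$ in the $F$-vector space $T_\gamma=T_{X^\circ}\otimes_\gamma F$. These vectors form a finitely generated $R$-module $\Lambda(\gamma)$. For any finitely generated $R$-submodule $\Lambda\subset T_\gamma$, put
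\[
\cov\Lambda=\min\{\ord_t\Omega(\xi_1,\dots,\xi_n):\xi_i\in\Lambda\}.
\]
This is finite exactly when $\Lambda$ has rank $n$. If $\Lambda'\subset\Lambda$ both have rank $n$, then $\cov\Lambda'-\cov\Lambda$ is the length of $\Lambda/\Lambda'$. For an arc with center $x$ we set
\[
A(\gamma)=\cov\Lambda(\gamma)+\ord_\gamma D+\dim x .
\]
The following lemma is a differential version of the description of minimal log discrepancies in \cite{EMY}.

\begin{lem}\label{arcmld}
We have $\mld(x;X,\Delta,Y)+\dim x=\inf_\gamma\bigl(A(\gamma)-\ord_\gamma Y\bigr)$, where $\gamma$ runs over the arcs with center $x$.
\end{lem}

\begin{proof}
If $x$ is the generic point, then $\cov\Lambda(\gamma)\geq0$, with equality for $R=K(X)[t]_{(t)}$. Assume that $x$ is not the generic point.

An arc with $A(\gamma)<\infty$ is dominant, since the rank of $\Lambda(\gamma)$ is at most the dimension of the closure of the image. The restriction of $\ord_t$ to $K(X)$ is then of the form $q\ord_E$ with $E$ centered at $x$, by Abhyankar's inequality and Zariski's lemma \cite[Lemma~2.45]{KM}. On a model $X'$, choose \'etale coordinates $f,y_2,\dots,y_n$ near the generic point of $E=\{f=0\}$. Up to a unit,
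\[
\Omega=f^{1+\ord_E\Omega}\,\frac{df}{f}\wedge dy_2\wedge\dots\wedge dy_n .
\]
For $\partial\in\mathcal D_R$, both $\partial f/f$ and $\partial y_i$ lie in $R$. Hence $\cov\Lambda(\gamma)\geq q(1+\ord_E\Omega)$.

Conversely, given $E$ and $q$, let $R$ be the local ring along $t=0$ of $\{f=\tau t^q\}\subset X'\times\mathbb G_m\times\A^1$. This variety has \'etale coordinates $\tau,t,y_2,\dots,y_n$. The derivations $\tau\partial_\tau,\partial_{y_2},\dots,\partial_{y_n}$ show that equality holds for this arc.
\end{proof}

\section{Schubert varieties}\label{schubert}

We use \cite{BK} as a general reference; in particular, Schubert varieties are normal. Let $T\subset B$ be a maximal torus, $W$ the Weyl group, and $W^Q$ the set of minimal representatives of $W/W_Q$. We identify $u\in W^Q$ with a fixed point of $G/Q$, and write $\bar u\in W^P$ for $\pi(u)$. The cell $C_u$ has dimension $\ell(u)$, and it is the isomorphic image of a unipotent subgroup $U_u\subset B$ under the orbit map. From now on $X=X_w$ and $X^\circ=C_w$.

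Let $\Omega$ be a nowhere vanishing top form on the affine space $C_w$. The weights of $U_w$ add up to $\rho-w\rho$, so
\begin{equation}\label{omega}
b^*\Omega=(\rho-w\rho)(b)\,\Omega\qquad(b\in B).
\end{equation}
For a dominant character $\lambda$ of $Q$, the extremal matrix coefficient $p_\lambda$ on $\overline{BwQ}$ satisfies
\begin{equation}\label{pl}
p_\lambda(bgq)=(w\lambda)(b)\,\lambda(q)\,p_\lambda(g)\qquad(b\in B,\ q\in Q).
\end{equation}
It defines an effective Cartier divisor $D_\lambda$ supported on $X\smallsetminus C_w$. Extend $\lambda\mapsto D_\lambda$ linearly to real characters, and put
\[
\Delta=-\divi\Omega-D_\lambda .
\]
Every $B$-stable $\Delta$ with $K_X+\Delta$ $\R$-Cartier has this form. Indeed, the Schubert divisors are a basis of the class group, and every line bundle on $X$ comes from $G/Q$ \cite{Mat}.

\subsection{Charts and determinantal subschemes}

The coweight $\eta$ pairs to $0$ or $1$ with each positive root, and $\ell(\bar u)=\langle\rho,\eta-u\eta\rangle$. It follows that
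\begin{equation}\label{h}
h(u)=\langle\lambda,\eta\rangle-\langle\chi,u\eta\rangle .
\end{equation}
Let $L$ be the Levi subgroup of $P$ centralizing $\eta$, and let $N$ be the unipotent radical of the opposite parabolic. Then $N$ is a vector space, on which conjugation by $\eta(s)^{-1}$ is multiplication by $s$. Put
\[
O_u=uNP/P,\qquad S_u=uNQ/Q,\qquad z_u(s)=(u\eta)(s)^{-1}\in T .
\]
The map $(\nu,lQ)\mapsto u\nu lQ$ identifies $N\times L/(L\cap Q)$ with $\pi^{-1}(O_u)$, and
\begin{equation}\label{scale}
z_u(s)\,u\nu l=u\,(s\cdot\nu)\,l\,\eta(s)^{-1}.
\end{equation}
In particular $z_u$ contracts $S_u$ to $u$. So $S_u$ can meet $C_{u'}$ only if $u\leq u'$.

\begin{exa}\label{rank}
Let $G/P$ be a Grassmannian and $F_\bullet$ the $B$-stable flag. Then $O_u=\operatorname{Hom}(V_u,V_u')$ for complementary coordinate subspaces $V_u,V_u'$. On $O_u$, the condition $\dim(V\cap F_i)\geq j$ is defined by the minors of size $\dim(V_u\cap F_i)-j+1$ of the block $V_u\cap F_i\to V_u'/(V_u'\cap F_i)$. Its ideal is therefore uniform. The reduced ideal of a Schubert variety is a sum of such ideals \cite{Ful}.

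The charts of the Lagrangian and maximal orthogonal Grassmannians are the linear subspaces of symmetric and alternating matrices. So their Schubert varieties are determinantal as well, with the scheme structure given by minors (which need not be reduced in the orthogonal case). For a maximal isotropic $F_i$ the block is itself a generic symmetric or alternating matrix. The reduced ideal is then generated by minors or Pfaffians of one size \cite{DP}, and is uniform.
\end{exa}

\subsection{Walks and galleries}

Let $(s_1,\dots,s_n)$ be a word in the simple reflections. A \emph{walk} along it is a sequence $y_0,\dots,y_n$ in $W$ with $y_j\in\{y_{j-1},y_{j-1}s_j\}$. Step $j$ is a \emph{descent} if $y_j<y_{j-1}$, and a \emph{pause} if $y_j=y_{j-1}$. A pause is \emph{low} if $y_j<y_js_j$. Let $\operatorname{des}(y)$ be the number of descents.

\begin{dfn}\label{dM}
Let $w_0^P$ be the longest element of $W^P$, and fix a reduced word for it. Put
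\[
d(u,u')=\max_y\bigl(\dim G/P-\operatorname{des}(y)\bigr),
\]
over the walks along this word that start at $u(w_0^P)^{-1}$, end in $u'W_Q$, and have no low pause. The maximum of the empty set is $-\infty$.

Next fix a reduced word $w=s_1\cdots s_n$, with simple roots $\beta_1,\dots,\beta_n$, and let $a_j=\langle\lambda-\rho,s_n\cdots s_{j+1}\beta_j^\vee\rangle$. Put
\[
M_0(u)=\ell(u)+\min_y\Bigl(\operatorname{des}(y)+\sum_{j\text{ a low pause}}a_j\Bigr),
\]
over the walks along this word that start at $1$ and end in $uW_Q$. If one of these walks pauses at a step with $a_j<0$, put $M_0(u)=-\infty$ instead.
\end{dfn}

To interpret these numbers we recall a decomposition due to Deodhar \cite{Deo}; see also \cite{Gau}. Consider the galleries $(g_0=y_0B,g_1,\dots,g_n)$ in $G/B$, where $g_j$ lies on the line of type $s_j$ through $g_{j-1}$. If $g_{j-1}$ is in the cell of $y_{j-1}$, this line has one point in the smaller of the cells of $y_{j-1}$ and $y_{j-1}s_j$, and all other points in the larger.

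Let $y$ be a walk and $J$ a set of pauses that contains all the low ones. Let $\Gamma_{y,J}$ be the set of galleries with $g_j$ in the cell of $y_j$ for all $j$, and with $g_j=g_{j-1}$ exactly for $j\in J$. These sets partition the variety of galleries. Choosing the $g_j$ one at a time shows that $\Gamma_{y,J}$ is irreducible of dimension $n-\operatorname{des}(y)-|J|$.

\begin{lem}\label{dlem}
We have $d(u,u')=\dim(S_u\cap C_{u'})$. If $Q=P$, then $d(u,u')=\ell(u')$ for all $u\leq u'$.
\end{lem}

\begin{proof}
Take the word for $w_0^P$ and $y_0=u(w_0^P)^{-1}$. The galleries with $J=\emptyset$ are identified by their endpoints with $y_0Bw_0^PB/B=uNB/B\cong S_u$. This gives the first claim. If $Q=P$, then $S_u$ is an open neighborhood of $u$, which gives the second.
\end{proof}

\begin{prop}\label{BS}
For every point $x\in C_u$ we have $\mld(x;X,\Delta)+\dim x=M_0(u)$.
\end{prop}

\begin{proof}
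Take the word for $w$ and $y_0=1$. The galleries form the Bott--Samelson resolution $Z\to X$, with simple normal crossing boundary divisors $Z_j=\{g_j=g_{j-1}\}$. Put $\gamma_j^\vee=s_n\cdots s_{j+1}\beta_j^\vee$. It is standard that $\ord_{Z_j}D_\lambda=\langle\lambda,\gamma_j^\vee\rangle$ and $\ord_{Z_j}\Omega=-1-\langle\rho,\gamma_j^\vee\rangle$; see \cite[Section~2.2]{BK} and \cite{AS}. So the crepant pullback of $\Delta$ is $\sum(1-a_j)Z_j$.

At a point $\zeta\in\Gamma_{y,J}$, the minimal log discrepancy of this normal crossing pair is $\operatorname{codim}\zeta-|J|+\sum_{j\in J}a_j$ if $a_j\geq0$ for all $j\in J$, and is $-\infty$ otherwise. If $y$ ends in $uW_Q$, then $\Gamma_{y,J}$ maps $B$-equivariantly onto $C_u$. The least codimension of a point of $\Gamma_{y,J}$ over $x$ is therefore $\operatorname{des}(y)+|J|+\ell(u)-\dim x$. Now minimize over $y$ and $J$.
\end{proof}

The same computation shows that the coefficient in $\Delta$ of a Schubert divisor $X_{s_\beta w}$, with $\beta$ simple, is
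\begin{equation}\label{coef}
1+\langle\lambda-\rho,w^{-1}\beta^\vee\rangle=\langle\chi,\beta^\vee\rangle .
\end{equation}

\section{Rescaling arcs}\label{rescale}

Let $\fb$ be the Lie algebra of $B$. For an arc $\gamma$, let $\fb\gamma\subset T_\gamma$ be the $R$-span of the corresponding vector fields, and put $\Lambda^+(\gamma)=\Lambda(\gamma)+\fb\gamma$. This module has full rank. If the center of $\gamma$ lies in $C_u$, set
\[
A^+(\gamma)=\cov\Lambda^+(\gamma)+\ord_\gamma D_\lambda+\ell(u).
\]
We will use the Leibniz rule
\begin{equation}\label{leib}
\partial(b\gamma)=b_*\bigl(\partial\gamma+(b^{-1}\partial b)\gamma\bigr)\qquad(b\in B(F)).
\end{equation}

The module $\Lambda^+(\gamma)$ lies in $\gamma^*T_{G/Q}$. By the \emph{reduction} of a submodule we mean its image in $\gamma^*T_{G/Q}\otimes R/t$. The colength of one submodule in another is at least the difference of the dimensions of their reductions. Elements of $\mathcal D_R$ induce derivations of $R/t$, so the reduction of $\Lambda(\gamma)$ is tangent to the closure of the center. The reduction of $\Lambda^+(\gamma)$ is the tangent space of $C_u$.

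For a variety $Z$ we write $R(Z)$ for the localization of $R\otimes_KK(Z)$ at the prime ideal $(t)$.

\begin{lem}\label{plus}
Let $\gamma$ have center $x\in C_u$. Then $A^+(b\gamma)=A^+(\gamma)$ for $b\in B(R)$, and $A(\gamma)\geq A^+(\gamma)\geq M_0(u)$.
\end{lem}

\begin{proof}
For $b\in B(R)$ we have $\Lambda^+(b\gamma)=b_*\Lambda^+(\gamma)$ by \eqref{leib}. Characters take unit values on $b$, so the invariance follows from \eqref{omega} and \eqref{pl}. Comparing reductions gives $\cov\Lambda(\gamma)\geq\cov\Lambda^+(\gamma)+\ell(u)-\dim x$, which is the first inequality.

For the second, pass to $R(B)$ and let $b$ be the generic point of $B$. The center of $b\gamma$ is the generic point of $C_u$. Applying \eqref{leib} to $\mathcal D_R$ and to the derivations of $K(B)$ gives $\Lambda(b\gamma)\supset b_*\Lambda^+(\gamma)$. Hence $A^+(\gamma)\geq A(b\gamma)$, and $A(b\gamma)\geq M_0(u)$ by Lemma~\ref{arcmld} and Proposition~\ref{BS}.
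\end{proof}

For the rest of this section fix $u\leq w$, and write $z=z_u(t)\in T(F)$.

\begin{lem}\label{zoom}
If $\gamma'$ is an arc with center in $S_u$, then $z\gamma'$ is an arc with center $u$. Every arc with center in $C_u$ is of the form $bz\gamma'$ for such a $\gamma'$ and some $b\in B(R)$. For a uniform ideal $\fa$ and a finitely generated $\Lambda\subset T_{\gamma'}$ we have
\begin{align*}
\ord_{z\gamma'}\fa&=\ord_{\gamma'}\fa+e_u(\fa),\\
\ord_{z\gamma'}D_\lambda&=\ord_{\gamma'}D_\lambda+\langle\lambda,\eta-w^{-1}u\eta\rangle,\\
\cov(z_*\Lambda)+\ord_{z\gamma'}D_\lambda&=\cov\Lambda+\ord_{\gamma'}D_\lambda+h(u).
\end{align*}
\end{lem}

\begin{proof}
Write an arc in $\pi^{-1}(O_u)$ as $u\nu lQ$ with $\nu\in N(R)$ and $l\in L(R)$. Its center is in $S_u$ if and only if $l\in Q$ modulo $t$. Its center is $u$ if and only if in addition $t$ divides $\nu$. By \eqref{scale}, $z$ maps the first set of arcs bijectively to the second. If $\gamma$ has center in $C_u$, its closed point is $\bar b\,u$ with $\bar b\in U_u(R/t)$. Lifting $\bar b$ to $b\in U_u(R)$, we find that $b^{-1}\gamma$ has center $u$.

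The first formula holds because $\fa$ is generated on $O_u$ by forms of degree $e_u(\fa)$. The second comes from applying $p_\lambda$ to \eqref{scale} and using \eqref{pl}. By \eqref{omega}, $\cov(z_*\Lambda)=\cov\Lambda-\langle\rho-w\rho,u\eta\rangle$, and the third formula follows from \eqref{h}.
\end{proof}

\begin{prop}\label{lower}
If $\gamma'$ has center in $S_u\cap C_{u'}$, then
\[
A^+(z\gamma')\geq A^+(\gamma')+h(u)-d(u,u').
\]
\end{prop}

\begin{proof}
Write $\fb=\fb_{-1}\oplus\fb_0\oplus\fb_1$ for the grading by $u\eta$, so that $\dim\fb_{-1}=\ell(\bar u)$. For $\partial\in\mathcal D_R$, the element $z^{-1}\partial z$ lies in $\fb_0\otimes R$. Thus \eqref{leib} gives
\[
z_*^{-1}\Lambda^+(z\gamma')=\Lambda(\gamma')+(t^{-1}\fb_{-1}+\fb_0+t\fb_1)\gamma' .
\]
This module contains
\[
\Lambda_0=\Lambda(\gamma')+(\fb_{-1}+\fb_0+t\fb_1)\gamma'
\]
with colength at most $\ell(\bar u)$.

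We now bound the colength of $\Lambda_0$ in $\Lambda^+(\gamma')$ from below. Let $H=B\cap uNLu^{-1}$, whose Lie algebra is $\fb_{-1}\oplus\fb_0$. Let $Z$ be the closure in $S_u\cap C_{u'}$ of the center of $\gamma'$. The reduction of $\Lambda_0$ lies in the image of the differential of $H\times Z\to G/Q$ at a smooth point of the source. So its dimension is at most $\dim HZ$.

The retraction $\pi^{-1}(O_u)\to\pi^{-1}(\bar u)$ given by $u\nu lQ\mapsto ulQ$ is equivariant for the projection $H\to B\cap uLu^{-1}$, and its fiber over $u$ is $S_u$. It maps $HZ$ onto a single orbit, contained in $C_u\cap\pi^{-1}(\bar u)$. Since $HZ\subset C_{u'}$, the fiber of $HZ$ over $u$ lies in $S_u\cap C_{u'}$. By Lemma~\ref{dlem},
\[
\dim HZ\leq\ell(u)-\ell(\bar u)+d(u,u').
\]
The colength of $\Lambda_0$ in $\Lambda^+(\gamma')$ is at least $\ell(u')-\dim HZ$. Combining the two colengths gives
\[
\cov\bigl(z_*^{-1}\Lambda^+(z\gamma')\bigr)\geq\cov\Lambda^+(\gamma')+\ell(u')-\ell(u)-d(u,u').
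\]
The last formula of Lemma~\ref{zoom} finishes the proof.
\end{proof}

The next statement supplies arcs for which the opposite inequality holds.

\begin{prop}\label{upper}
Let $\gamma'$ be an arc with center $x'\in S_u$, and let $x\in C_u$ be any point. There is an arc $\gamma$ with center $x$ such that
\[
A(\gamma)\leq A(\gamma')+h(u)-\dim x'
\]
and $\ord_\gamma\fa=\ord_{\gamma'}\fa+e_u(\fa)$ for every uniform ideal $\fa$.
\end{prop}

\begin{proof}
Let $\gamma'$ be defined over $R$, with $\Lambda=\Lambda(\gamma')$. We may assume that $\Lambda$ has full rank. Pass to $R_1=R[\tau]_{(t)}$, and form $z$ using the uniformizer $\tau t$. Every $\partial\in\mathcal D_R$ extends to an element of $\mathcal D_{R_1}$ that kills $\tau t$, by setting $\partial\tau=-\tau\,\partial t/t$. Hence $\Lambda(z\gamma')\supset z_*\Lambda$.

Let $Z\subset U_u\cong C_u$ be the closure of $x$, and let $b$ be its generic point. Over $R_1(Z)$ put $\gamma=bz\gamma'$. This arc has center $x$. The module $\Lambda(\gamma)$ contains the span of $b_*\Lambda(z\gamma')$, whose reduction is zero because the center of $z\gamma'$ is a closed point. On the other hand, the derivations of $K(Z)$ give $\dim x$ vectors of $\Lambda(\gamma)$ with independent reductions. Therefore
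\[
\cov\Lambda(\gamma)+\dim x\leq\cov(z_*\Lambda),
\]
and both claims follow from Lemma~\ref{zoom}.
\end{proof}

\section{Computing minimal log discrepancies}\label{compute}

Write $\Phi(\mathbf u)$ for the quantity in braces in Theorem~\ref{main}, and $M(v)$ for its infimum over the chains $\mathbf u$ starting at $v$. The theorem says that
\[
\mld(x;X,\Delta,Y)+\dim x=M(v)\qquad\text{for every point }x\in C_v .
\]
We deduce the corollaries first. If $Q=P$, then $M_0(w)=\ell(w)$ and Lemma~\ref{dlem} give
\begin{equation}\label{comin}
\Phi(\mathbf u)=\ell(v)+\sum_{j<r}\bigl(h(u_j)-\ell(u_j)\bigr)-\sum_i\alpha_i\min_l\sum_{j<r}e_{u_j}(\fa_{il}),
\end{equation}
and every chain $v=u_0\leq\dots\leq u_{r-1}<u_r=w$ is allowed. We will also use two facts from \cite{Pro} about $W^P$. First, $u\leq u'$ if and only if $u\eta-u'\eta$ is a sum of simple coroots. Second, every cover has the form $u'=s_\beta u$, with $\beta$ simple and $u\eta-u'\eta=\beta^\vee$.

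\begin{proof}[Proof of Corollary~\ref{closed}]
By \eqref{comin}, $\Phi(\mathbf u)=\ell(v)+\sum_{j<r}(h_Y(u_j)-\ell(u_j))$. Note also that $h_Y(w)=\ell(w)$. If $h_Y(u)<\ell(u)$ for some $u\geq v$, then repeating $u$ makes $\Phi$ arbitrarily negative. Otherwise the shortest chain gives the minimum, which is $h_Y(v)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classical}]
Let $G/P$ be the Grassmannian of $m$-planes in $K^{m+n}$, the Lagrangian Grassmannian, or the maximal orthogonal Grassmannian. Its $B$-fixed point is $F_m$, and the chart at this point is the relevant space of matrices. The rank of a matrix is $m-\dim(V\cap F_m)$, so the closure of $D^k$ is a Schubert variety $X_w$. In the standard coordinates, with exponents denoting repetition, we have the following data; the third column is our choice of $\lambda$.
\[
\small
\begin{array}{l|l|l|l}
w\eta & \rho-w\rho & \lambda & \chi\\ \hline
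(0^k,1^{m-k},0^{n-k},1^k) & (m^k,(-k)^{m-k},k^{n-k},(-n)^k) & (n+k)(1^m,0^n) & (m^k,n^{m-k},k^n)\\[2pt]
\frac12((-1)^k,1^{m-k}) & ((m+1)^k,(-k)^{m-k}) & \frac{m+k+1}{2}(1^m) & \frac{m-k+1}{2}(1^m)\\[2pt]
\frac12((-1)^{2k},1^{m-2k}) & ((m-1)^{2k},(-2k)^{m-2k}) & \frac{m+2k-1}{2}(1^m) & \frac{m-2k-1}{2}(1^m)
\end{array}
\]
Here $\rho-w\rho$ is the sum of the positive roots that pair to $-1$ with $w\eta$.

By \eqref{coef}, $\Delta=0$ in the last two rows. In the first row $\Delta=-(n-m)Z$, where $Z=\{V\cap F_k\neq0\}$. On $D^k$ the ideal $I_Z$ is generated by the maximal minors of the first $k$ columns, and its symbolic and ordinary powers agree \cite[Corollary~7.10]{BV}. The log discrepancy of de Fernex and Hacon is thus
\[
1+\ord_E\Omega-\lim_{r\to\infty}\tfrac1r\ord_E\mathcal O(-r\divi\Omega)=1+\ord_E\Omega+\ord_ED_\lambda-(n-m)\ord_EI_Z .
\]
So in the first row we add the subscheme $Z$ to $Y$ with coefficient $n-m$. By Example~\ref{rank} it is defined by a uniform ideal with $e_u=\dim(V_u\cap F_k)$.

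Suppose that the fixed point $u$ lies in the closure of $D^{k-j}$ but not in that of $D^{k-j-1}$. Then $e_u(D^{k-i})=\max(j-i+1,0)$, and the table gives
\[
h_Y(u)=\dim D^k-\theta j-\sum_{i=1}^j(j-i+1)\alpha_i,\qquad \theta=n-k,\quad\tfrac{m-k+1}{2},\quad m-2k-1,
\]
in the three cases. The dimensions of $D^k$ are $k(m+n-k)$, $km-\binom k2$ and $k(2m-2k-1)$. In each case $\dim D^k-\theta j=\dim D^{k-j}+b_j$, so $h_Y(u)=\dim D^{k-j}+\mu_j$.

For fixed $j$, the largest such $u$ indexes the dense cell in the closure of $D^{k-j}$, and has $\ell(u)=\dim D^{k-j}$. Corollary~\ref{closed} now gives (1). Part (2) follows by minimizing $M(v)-\dim x$ over the points $x$ of $D^{k-j}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lsc}]
It suffices to show $M(v)\leq M(v')$ for a cover $v<v'=s_\beta v\leq w$, and we may assume that $M(v)$ is finite. The order of an ideal on the smooth variety $G/P$ is upper-semicontinuous, so $e_v\geq e_{v'}$. In a chain starting at $v'$, replace the first term by $v$; if $v'=w$, use the chain $(v,w)$. By \eqref{comin}, the new value of $\Phi$ minus the old one is at most $h(v)-h(v')=-\langle\chi,\beta^\vee\rangle$. With $\kappa=\rho-\chi=w(\rho-\lambda)$, it remains to prove that $\langle\kappa,\beta^\vee\rangle\leq1$. We use two facts.
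\begin{enumerate}
\item[(a)] For $v\leq u\leq w$ we have $\langle\kappa,u\eta-w\eta\rangle=h(u)-\ell(u)\geq0$. This is Corollary~\ref{closed}, since $(X,\Delta)$ is log canonical at $v$.
\item[(b)] If $\theta$ is a positive root orthogonal to $w\eta$, and is not a sum of two such roots, then $\langle\kappa,\theta^\vee\rangle=1$. Indeed $w\in W^P$, so $w^{-1}\theta$ is a simple root of $L$.
\end{enumerate}
If $\langle\beta,w\eta\rangle=0$ we apply (b). If $\langle\beta,w\eta\rangle=-1$ we apply \eqref{coef} and $\Delta\geq0$. Suppose that $\langle\beta,w\eta\rangle=1$.

Let $I$ be the connected component containing $\beta$ of the support of $v\eta-w\eta$ in the Dynkin diagram. In a saturated chain from $v$ to $w$, the last root of $I$ to be used pairs to $-1$ with $w\eta$. So there is a path $\beta=\beta_0,\beta_1,\dots,\beta_s$ in $I$, with $s\geq1$, whose interior roots are orthogonal to $w\eta$ and whose last root is not. Since $\theta=\sum\beta_i$ is a root and $\eta$ is minuscule, $\langle\beta_s,w\eta\rangle=-1$. Then (b) applies to $\theta$.

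Apply the reflections in $\beta_s,\dots,\beta_1$ successively to $w\eta$. Since $\eta$ is minuscule, we find that $\langle\beta_i,\beta_{i+1}^\vee\rangle=-1$ for $1\leq i<s$, and that $w\eta+\beta_i^\vee+\dots+\beta_s^\vee\in W\eta$ for $i\geq1$. These coweights are of the form $u\eta$ with $v\leq u\leq w$. By (a), $\kappa$ is nonnegative on each $\beta_i^\vee+\dots+\beta_s^\vee$ with $i\geq1$.

Finally, $\theta^\vee=\sum n_i\beta_i^\vee$ with positive integers $n_i=|\beta_i|^2/|\theta|^2$, and the Cartan integers just found give $n_1\leq\dots\leq n_s$. Therefore $1=\langle\kappa,\theta^\vee\rangle\geq n_0\langle\kappa,\beta^\vee\rangle$.
\end{proof}

We turn to the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{arcmld}, we must show that $M(v)$ is the infimum of $A(\gamma)-\ord_\gamma Y$ over the arcs with center $x$.

Let $\gamma_0$ be such an arc. Suppose that $\gamma_j$ has been defined and has center in $C_{u_j}$. If $\bar u_j\neq\bar w$, use Lemma~\ref{zoom} to write $\gamma_j=b_jz_{u_j}(t)\gamma_{j+1}$, where the center of $\gamma_{j+1}$ lies in some $S_{u_j}\cap C_{u_{j+1}}$. Then $u_j\leq u_{j+1}\leq w$, and $d(u_j,u_{j+1})$ is finite.

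This process stops. Indeed, let $\omega$ be a character of $P$ that is ample on $G/P$. By Lemma~\ref{zoom}, each step lowers the nonnegative integer $\ord D_\omega$ by $\langle\omega,\eta-w^{-1}u_j\eta\rangle$. This number is positive because $w^{-1}u_j\notin W_P$.

We thus obtain a chain $\mathbf u$ as in the statement. Each $\fa_{il}$ is $B$-stable, so it is trivial on the open cell of $\pi(X)$ and has order $0$ along $\gamma_r$. Lemma~\ref{zoom} gives
\begin{equation}\label{ordY}
\ord_{\gamma_0}Y=\sum_i\alpha_i\min_l\sum_{j<r}e_{u_j}(\fa_{il}).
\end{equation}
By Lemma~\ref{plus} and Proposition~\ref{lower},
\[
A(\gamma_0)\geq A^+(\gamma_0)\geq\sum_{j<r}\bigl(h(u_j)-d(u_j,u_{j+1})\bigr)+M_0(u_r).
\]
Hence $A(\gamma_0)-\ord_{\gamma_0}Y\geq\Phi(\mathbf u)\geq M(v)$.

Conversely, fix a chain $\mathbf u$ and a real number $c>M_0(u_r)$. Put $x_0=x$, and use Lemma~\ref{dlem} to choose points $x_{j+1}\in S_{u_j}\cap C_{u_{j+1}}$ of dimension $d(u_j,u_{j+1})$. By Lemma~\ref{arcmld} and Proposition~\ref{BS}, there is an arc $\gamma_r$ with center $x_r$ and $A(\gamma_r)<c$. Proposition~\ref{upper} then produces arcs $\gamma_{r-1},\dots,\gamma_0$ with centers $x_{r-1},\dots,x_0$. The last one satisfies \eqref{ordY} and
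\[
A(\gamma_0)<\sum_{j<r}\bigl(h(u_j)-d(u_j,u_{j+1})\bigr)+c .
\]
Letting $c$ decrease to $M_0(u_r)$ completes the proof.
\end{proof}

\begin{exa}
When $Q\neq P$, more than one chain can be needed. Let $X$ be the variety of complete flags in $K^3$, let $\pi\colon X\to\PP^2$ be the projection, and let $Y$ be $\alpha$ times the $B$-stable fiber. Give log discrepancy $a\geq0$ to the Schubert divisor pulled back from $\PP^2$, and $b\geq0$ to the other one. Then $h(123)=a+b$, $h(213)=a+1$, $M_0(321)=3$ and $M_0(312)=2+b$.

The chains from $123$ without repetition are $(123,321)$ and $(123,213,312)$, with $d(123,213)=1$ and $d(123,321)=d(213,312)=2$. Repeating $123$ adds $a+b-\alpha$ to $\Phi$, and repeating $213$ adds $a$. So for $\alpha\leq a+b$, the minimal log discrepancy at the $B$-fixed point is $\min(a+b+1,\,2a+2b)-\alpha$.
\end{exa}

\section{Dependence on the characteristic}\label{char}

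To prove Theorem~\ref{wild} we encode the plane $\PP^2(\F_p)$ in a configuration of lattices. Let $n=2(p^2+p+1)$, and label the indices $1,\dots,n$ by the points $x$ and lines $l$ of $\PP^2(\F_p)$. Let $\A^{9n}$ be the space of $n$-tuples $(M_1,\dots,M_n)$ of $3\times3$ matrices. By a \emph{rank ideal} we mean the ideal of minors of a given size of a product $M_j\cdots M_{i+1}$, where $0\leq i<j\leq n$.

Let $R$ now be any discrete valuation ring, and take an $R$-point of $\A^{9n}$ with all $\det M_j\neq0$. It gives lattices $\Lambda_j=(M_j\cdots M_1)^{-1}R^3$ for $0\leq j\leq n$. For any $i,j$ there is a basis $\xi_1,\xi_2,\xi_3$ of $\Lambda_i$ such that $\Lambda_j=\bigoplus Rt^{-c_k}\xi_k$ with $c_1\geq c_2\geq c_3$. Put
\[
\delta(i,j)=c_1-c_2,\qquad g(i,j)=2\delta(i,j)+\delta(j,i)=3c_1-(c_1+c_2+c_3).
\]
These numbers do not change when the lattices are rescaled. By the Smith normal form, they are fixed integer combinations of the orders of rank ideals. The function $g$ satisfies the triangle inequality, because $c_1=\min\{c:t^c\Lambda_j\subset\Lambda_i\}$ is subadditive and $c_1+c_2+c_3$ is additive. Define $\Psi=\sum_x\delta(0,x)$ and
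\[
\Theta=\sum_x\delta(x,0)+\sum_l\delta(0,l)+\sum_{x\in l}\delta(l,x)+\sum_{(i,j)}\bigl(g(i,0)+g(0,j)-g(i,j)\bigr).
\]
The last sum is over the ordered pairs of distinct points and of distinct lines. Every summand of $\Psi$ and $\Theta$ is nonnegative.

\begin{lem}\label{plane}
If $\Theta=0$ and $\Psi>0$, then $R/t$ has characteristic $p$. If $\operatorname{char}K=p$, there is a $K[t]_{(t)}$-point with $\Theta=0$ and $\Psi>0$.
\end{lem}

\begin{proof}
Suppose that $\Theta=0$. For $x\in l$ put $a=\delta(0,x)$, $b=\delta(x,l)$ and $c=\delta(l,0)$. The triangle inequalities for $g$ read $2a\leq b+c$, $2b\leq a+c$ and $2c\leq a+b$. Hence $a=b=c$. The incidence graph is connected, so this number does not depend on $x$ and $l$. It is positive since $\Psi>0$.

After rescaling, $\Lambda_i=\Lambda_0+t^{-a}H_i$, where $H_i$ is a direct summand of $\Lambda_0$, of rank $1$ for a point and rank $2$ for a line. Let $\bar H_i$ be its image in $\Lambda_0/t\Lambda_0$. For $x\in l$, the exponents of the pair $(x,l)$ are $(c_3+a,c_3,c_3)$ and add up to $a$. So $c_3=0$, whence $\Lambda_x\subset\Lambda_l$ and $\bar H_x\subset\bar H_l$. For two distinct points or lines $i,j$, we have $g(i,j)=3a$ and the exponents add up to $0$. So $t^{a-1}\Lambda_j\not\subset\Lambda_i$, which forces $\bar H_i\neq\bar H_j$. Thus $\PP^2(\F_p)$ is a subplane of $\PP^2(R/t)$. A quadrangle in the latter generates the plane over the prime field, so the characteristic is $p$.

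For the second claim, let $H_i\subset R^3$ be spanned by the subspace of $\F_p^3$ labeled $i$. The lattices $\Lambda_0=R^3$ and $\Lambda_i=t^{-i}(R^3+t^{-1}H_i)$ increase with $i$, so they come from an $R$-point of $\A^{9n}$. For this point every summand of $\Theta$ vanishes, and $\delta(0,x)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
We first realize $\A^{9n}$ as a chart of a Schubert variety, following Zelevinsky \cite{Zel}. Let $\iota_0,\dots,\iota_n$ be the inclusions of the summands of $(K^3)^{n+1}$, and let $F_i$ be the sum of the images of $\iota_0,\dots,\iota_i$. Let $X$ be the variety of flags $V_0\subset\dots\subset V_{n-1}$ with $\dim V_j=3j+3$ and $V_j\subset F_{j+1}$. It is a Schubert variety, and it is smooth because it is a tower of Grassmann bundles.

Its chart at the $B$-fixed flag is $\A^{9n}$, with $V_j$ spanned by the images of $\iota_i-\iota_{i+1}M_{i+1}$ for $i\leq j$. For $i<j$, the quotient $F_j/(V_{j-1}+F_i)$ is the cokernel of $M_j\cdots M_{i+1}$. So the rank ideals define Schubert rank conditions on $V_{j-1}\cap F_i$. We may therefore regard $\Theta$ and $\Psi$ as integer combinations of such subschemes. The $B$-translates of the chart cover $X$, so log canonicity can be tested on the chart.

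Take the normalized blowup of the product of all rank ideals on $\A^{9n}_{\Z[1/p]}$. There $\Theta$ and $\Psi$ are effective Cartier divisors. By Lemma~\ref{plane}, applied to the local rings in codimension one, every component of $\Psi$ is a component of $\Theta$. So $C\Theta-\Psi$ is effective for some integer $C$. Put $Y=C'(\Psi-C\Theta)$ for a positive integer $C'$. If $\operatorname{char}K\neq p$, then $\ord_EY\leq0$ for every divisor $E$ over $\A^{9n}_K$, and $(X,Y)$ is log canonical.

Now form the normalized blowup over $\overline{\F}_p$. The arc from Lemma~\ref{plane} lifts to it, and meets the effective divisor $\Psi$ but not the effective divisor $\Theta$. So some prime divisor $E$ has $\ord_E\Psi>0=\ord_E\Theta$. For large $C'$ its log discrepancy with respect to $(X,Y)$ is negative. This remains true over every algebraically closed field of characteristic $p$.
\end{proof}

\end{document}
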